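# A short proof of the Wu–Xiao formula for the canonical basis of the Kronecker quiver

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wu and Xiao proved that, for the Kronecker quiver, the coefficients of the canonical basis in the PBW basis are multiplicities of local systems in restrictions of intersection cohomology complexes. We give a short proof, valid over every finite field. The formula, together with purity, parity and positivity, follows from one filtration of Lusztig's flag complexes on each stratum.

## 1. Introduction

### The theorem

Let $k=\overline{\mathbb F}_q$ and $\Lambda=\overline{\mathbb Q}_\ell$, and fix $\sqrt q\in\Lambda$. Unless stated otherwise, varieties and mixed complexes are defined over $\mathbb F_q$, and representations are over $k$. "Geometrically" means after base change to $k$.

For a graded space $V=V_1\oplus V_2$ of dimension vector $\nu$, put
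$$E_\nu=\operatorname{Hom}(V_1,V_2)^2,\qquad G=GL(V_1)\times GL(V_2).$$
Let $P_s$ and $I_s$, for $s\ge1$, be the indecomposable Kronecker representations of dimensions $(s-1,s)$ and $(s,s-1)$. Put $\delta=(1,1)$. Every representation has the form
$$M\cong I_1^{b_1}\oplus I_2^{b_2}\oplus\cdots\oplus M_{\rm reg}\oplus\cdots\oplus P_2^{a_2}\oplus P_1^{a_1},\tag{1}$$
where $M_{\rm reg}$ is regular, of dimension $m\delta$ for some $m\ge 0$.

Fixing $\alpha=((a_s),(b_s))$ determines $m$ and defines a stratum $j_\alpha:X_\alpha\hookrightarrow E_\nu$. Let $d_\alpha=\dim X_\alpha$. Write $\beta\preceq\alpha$ if each of the two sequences of $\beta$ is lexicographically at least the corresponding sequence of $\alpha$.

Let $X_\alpha^\circ\subset X_\alpha$ be the open set where $M_{\rm reg}$ is a sum of $m$ pairwise non-isomorphic representations of dimension $\delta$. Ordering these summands gives an $S_m$-cover of $X^\circ_\alpha$, and hence a local system $L_\chi$ for each $\chi\in\operatorname{Irr}S_m$. Let $IC_{\alpha,\chi}$ be the intermediate extension of $L_\chi[d_\alpha](d_\alpha/2)$ to $E_\nu$.

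In [WX1], $X_\alpha$, $X_\alpha^\circ$ and $IC_{\alpha,\chi}$ are written $X(\alpha,m)$, $X(\alpha)$ and $(IC(X(\alpha),L_\chi),f_{\alpha,\chi})$. The $IC_{\alpha,\chi}$ represent the canonical basis, and the $j_{\alpha!}j_\alpha^*IC_{\alpha,\chi}$ represent the PBW basis. With Hom taken geometrically, put
$$p^i_{\alpha\chi,\beta\psi}=\dim\operatorname{Hom}\bigl(\mathcal H^{i-d_\beta}(IC_{\alpha,\chi}|_{X_\beta^\circ}),L_\psi\bigr),\qquad p_{\alpha\chi,\beta\psi}(v)=\sum_i p^i_{\alpha\chi,\beta\psi}\,v^i .$$
Let $\mathcal K$ be the Grothendieck group of $G$-equivariant mixed complexes on $E_\nu$, with the relation $[A(\tfrac12)]=q^{-1/2}[A]$.

**Theorem** (Wu–Xiao).

**(a)** Over $\mathbb F_q$, the complex $j_\beta^*IC_{\alpha,\chi}$ is an iterated extension of the complexes $j_\beta^*IC_{\beta,\psi}[-i](-i/2)$, each taken $p^i_{\alpha\chi,\beta\psi}$ times. It is pure of weight $0$, and geometrically it is their direct sum.

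**(b)** In $\mathcal K$, and hence for trace functions,
$$[IC_{\alpha,\chi}]=\sum_{\beta\preceq\alpha}\ \sum_\psi\ p_{\alpha\chi,\beta\psi}(-\sqrt q)\,[\,j_{\beta!}j_\beta^*IC_{\beta,\psi}\,].$$

**(c)** We have $p_{\alpha\chi,\alpha\psi}=\delta_{\chi\psi}$. For $\beta\ne\alpha$, the polynomial $p_{\alpha\chi,\beta\psi}$ lies in $v^{-1}\mathbb N[v^{-1}]$ and vanishes unless $\beta\prec\alpha$. In all cases $v^{d_\beta-d_\alpha}p_{\alpha\chi,\beta\psi}\in\mathbb N[v^{-2}]$.

Part (b) is the main theorem of [WX1], their Theorem 5.1.

### Previous work

Lusztig classified the simple summands of flag complexes for affine quivers [L2] and studied their trace functions [L3]. McGerty [McG] described the imaginary part of the PBW basis geometrically for the Kronecker quiver. McNamara [McN] proved positivity and unitriangularity in symmetric affine type using KLR algebras. Maksimau and Minets [MM] used Mackey filtrations to develop a parity theory for Kronecker flag complexes along Harder–Narasimhan-type strata. They work over $\mathbb C$, without Frobenius.

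The proof of the theorem in [WX1] has five steps.

1. A Springer-type map is shown to be small.
2. A case-by-case straightening of flag varieties finds the constituents on each stratum, up to unknown Frobenius scalars.
3. Contracting transverse slices give purity.
4. The PBW theorem for the composition algebra, with its polynomiality in $q$, determines the scalars.
5. A recursion using the bar involution gives parity.

The sequel [WX2] treats all tame quivers. It again uses smallness, a description of constituents up to scalars, and contracting slices. It also reports an independent proof of pointwise purity by Xu and Zhao, which I have not seen.

### What is new

The contribution of this note is the proof, which needs none of the five steps. We filter a flag complex on a stratum so that every shift $[-2n]$ comes with exactly the twist $(-n)$ (Proposition 6). This gives the constituents, purity, Frobenius eigenvalues and parity at once.

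The filtration comes from three short lemmas: a computation in linear algebra, a comparison with an ordinary flag variety, and a count of nilpotent orbits. We use no Hall algebras, quantum groups, KLR algebras or Springer correspondence. We also do not use the results of [L2, L3]. For the Kronecker quiver, Lusztig's classification and basis theorem follow as corollaries in §6, as does pointwise purity.

The individual techniques have precedents.

- Lemma 2 is the usual description of a Harder–Narasimhan stratum [Re].
- Lemma 3 is a variant of the computation behind Lusztig's restriction formula [L1, §4]. Compare [CEFR, Zh, MM].
- Lemma 4 adapts an argument of Nakajima [Na, Appendix A].
- The Fourier argument in Lemma 5 is the one used for Hessenberg varieties in [BC, PS].

## 2. Standard tools

### Kronecker representations

Define the slope of $M\neq 0$ by $\mu(M)=\dim M_1/(\dim M_1+\dim M_2)$. Slopes strictly decrease from left to right in (1). We use the following classical facts; see [Ri].

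**(K1)** If $M,N$ are indecomposable and $\mu(M)<\mu(N)$, then $\operatorname{Hom}(N,M)=0=\operatorname{Ext}^1(M,N)$.

**(K2)** The representations $P_s^a$ and $I_s^b$ have no self-extensions, so their orbits are open.

**(K3)** The regular locus $R_m\subset E_{m\delta}$ is the union of the open sets $W_t=\{(x_1,x_2):\det(x_1+tx_2)\ne0\}$, for $t\in k$.

### Perverse sheaves

**(S1)** [BBD, §5] If $f$ is proper with smooth source, then $f_*\Lambda$ is pure of weight $0$. Purity of a given weight is preserved by intermediate extension and by extensions in distinguished triangles. A pure complex is geometrically a direct sum of shifted simple perverse sheaves.

**(S2)** [BBD, 4.2.5–4.2.6] Let $f$ be smooth and surjective, with geometrically connected fibres of dimension $r$. Then $f^*[r]$ is perverse t-exact, is fully faithful on perverse sheaves, and preserves simplicity.

**(S3)** For a connected group, equivariant perverse sheaves form a full subcategory of perverse sheaves, closed under subquotients. On an orbit with connected stabilizers they are geometrically constant, up to shift. Stabilizers of representations and of matrices are connected, being unit groups of algebras.

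**(S4)** [La, §§1.2–1.3] Let $\mathfrak g$ be a $k$-vector space with a nondegenerate symmetric form. The Fourier–Deligne transform is a perverse t-exact autoequivalence of $D^b_c(\mathfrak g)$. For a vector subbundle $H\subset Z\times\mathfrak g$ over a variety $Z$, it sends $\mathrm{pr}_{\mathfrak g!}\Lambda_H$ to a shift of $\mathrm{pr}_{\mathfrak g!}\Lambda_{H^\perp}$.

**(S5)** Let $A$ be a simple perverse sheaf and $B$ a geometrically simple one. If $A$ geometrically contains $B$, then $A\cong B\otimes c$ for a rank one sheaf $c$ on $\operatorname{Spec}\mathbb F_q$. To see this, take a Frobenius eigenvector in the geometric $\operatorname{Hom}(B,A)$ and apply [BBD, 5.1.2].

### Constituents

Write $\langle n\rangle=[-2n](-n)$. This operation preserves weights.

A *constituent* of a complex $K$ is a complex $A[-i]$, where $A$ is a composition factor over $\mathbb F_q$ of ${}^pH^i(K)$. Thus a constituent remembers both its degree and its Frobenius structure. Every complex is an iterated extension of its constituents.

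We say that $K$ is *built from* a family of complexes if it is an iterated extension of complexes $B\langle n\rangle$, with $B$ in the family and $n\in\mathbb Z$. This relation is transitive, and is compatible with pullbacks and tensor products. If the family consists of shifted simple perverse sheaves, it says exactly that every constituent of $K$ has the form $B\langle n\rangle$.

**Lemma 1.** *Let $A$ be a constituent of a pure complex $K$, and let $\Theta$ be a functor $f^*$ or $f_*$. Then every constituent of $\Theta A$ is a constituent of $\Theta K$.*

*Proof.* Perverse truncations and composition series give distinguished triangles that assemble $K$ from its constituents. By (S1) these triangles split geometrically, and so do their images under $\Theta$. A morphism of perverse sheaves that vanishes geometrically is zero. So the long exact perverse cohomology sequences of the image triangles break into short exact sequences, and no constituent cancels. ∎

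## 3. Flags and strata

Let $\mathbf w=(w^1,\dots,w^r)$ be a sequence of dimension vectors, possibly zero, with sum $\nu$. Let $\mathcal F_{\mathbf w}$ be the variety of graded flags $0=F^0\subset\dots\subset F^r=V$ with $\dim F^l/F^{l-1}=w^l$. Put
$$\widetilde{\mathcal F}_{\mathbf w}=\{(x,F)\in E_\nu\times\mathcal F_{\mathbf w}: F\text{ is }x\text{-stable}\}.$$
This is a vector bundle over $\mathcal F_{\mathbf w}$, and its projection $\pi_{\mathbf w}$ to $E_\nu$ is proper. Hence
$$K_{\mathbf w}=\pi_{\mathbf w*}\Lambda$$
is $G$-equivariant and pure of weight $0$. Replacing an entry $(a,b)$ of $\mathbf w$ by $(0,b),(a,0)$ does not change $\widetilde{\mathcal F}_{\mathbf w}$. So the $K_{\mathbf w}$ are Lusztig's flag complexes, up to shift and twist.

Fix $\alpha$, and let $\mathbf e$ list the dimension vectors of the terms of (1), in that order. Decompose $V$ into blocks of these dimensions. Let $Q\subset G$ be the block upper triangular subgroup.

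Let $Y\subset E_\nu$ consist of the block upper triangular representations whose diagonal blocks are isomorphic to the corresponding $I_s^{b_s}$ or $P_s^{a_s}$, except that the regular block ranges over $R_m$. Thus $Y$ is a product of open orbits, $R_m$, and an affine space.

**Lemma 2.** *The stratum $X_\alpha$ is open and dense in the image of $\pi_{\mathbf e}$, and $\pi_{\mathbf e}$ restricts to an isomorphism*
$$G\times^QY=\pi_{\mathbf e}^{-1}(X_\alpha)\xrightarrow{\ \sim\ }X_\alpha .$$
*If $X_\beta$ meets $\overline{X_\alpha}$, then $\beta\preceq\alpha$.*

*Proof.* The Ext vanishing in (K1) gives $Y\subset X_\alpha$. Conversely, for $M\in X_\alpha$, the partial sums of (1) form a stable flag of type $\mathbf e$. We claim that it is the only one.

Let $M'$ be a step of this flag. Choose $\theta$ such that the indecomposable summands of $M'$ have slope $>\theta$ and those of $M/M'$ have slope $<\theta$. Suppose $N\subset M$ is a subrepresentation with $\dim N=\dim M'$. By (K1), all summands of $M'/(N\cap M')$ have slope $>\theta$, and all summands of $N/(N\cap M')\subset M/M'$ have slope $<\theta$. These two representations have the same dimension vector, so both are zero. Hence $N=M'$.

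The fibre $\pi_{\mathbf e}^{-1}(M)$ is also reduced, since its tangent space embeds in $\bigoplus_{M'}\operatorname{Hom}(M',M/M')=0$. So $\pi_{\mathbf e}^{-1}(X_\alpha)$ is the dense open subset $G\times^QY$ of $\widetilde{\mathcal F}_{\mathbf e}$, and the fibres over $X_\alpha$ are reduced points. Since $\pi_{\mathbf e}$ is proper, the first assertion follows.

By (K1), we have $\dim\operatorname{Hom}(M,P_s)=\sum_{t\le s}a_t\dim\operatorname{Hom}(P_t,P_s)$. This is upper semicontinuous in $M$. So if $X_\beta$ meets $\overline{X_\alpha}$, then at the first $s$ where their multiplicities $a_s$ differ, that of $\beta$ is larger. The same argument with $\operatorname{Hom}(I_s,M)$ applies to the $b_s$. ∎

In particular, $X_\alpha$ is smooth and geometrically irreducible. We also obtain two smooth surjections with geometrically connected fibres,
$$X_\alpha\xleftarrow{\ \mathrm{act}\ }G\times Y\xrightarrow{\ \mathrm{reg}\ }R_m .$$
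The first is the action map, a principal $Q$-bundle. The second is the projection to the regular block.

For a partition $\lambda$ of $m$, let $\mathbf e_\lambda$ be obtained from $\mathbf e$ by replacing $m\delta$ with $\lambda_1\delta,\lambda_2\delta,\dots$. By Lemma 2, a stable flag of type $\mathbf e_\lambda$ in $M\in X_\alpha$ amounts to a stable flag of type $(\lambda_1\delta,\lambda_2\delta,\dots)$ in $M_{\rm reg}$.

Put $\tilde{\mathbf e}=\mathbf e_{(1^m)}$. Over $X_\alpha^\circ$, a stable flag of type $\tilde{\mathbf e}$ is an ordering of the regular summands, so $\pi_{\tilde{\mathbf e}}$ restricts to the $S_m$-cover of §1. This cover is geometrically connected, being open in $\widetilde{\mathcal F}_{\tilde{\mathbf e}}$. Hence the $L_\chi$ are geometrically irreducible and pairwise non-isomorphic.

It is convenient to remove the normalization. Put
$$J_{\alpha,\chi}=IC_{\alpha,\chi}[-d_\alpha](-d_\alpha/2),\qquad \bar J_{\alpha,\chi}=j_\alpha^*J_{\alpha,\chi}.$$
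Since $X_\alpha$ is open in its closure, $\bar J_{\alpha,\chi}$ is a shifted simple perverse sheaf, pure of weight $0$. For the stratum $R_m\subset E_{m\delta}$ we write simply $J_\chi$ and $\bar J_\chi$.

The complex $K_{\tilde{\mathbf e}}$ is supported on $\overline{X_\alpha}$, and its restriction to the open subset $X_\alpha^\circ$ is $\bigoplus_\chi L_\chi^{\oplus\dim\chi}$. Therefore
$$J_{\alpha,\chi}\text{ is a constituent of }K_{\tilde{\mathbf e}}.\tag{2}$$
We also have
$$\mathrm{act}^*\bar J_{\alpha,\chi}\cong\mathrm{reg}^*\bar J_\chi .\tag{3}$$
Indeed, both sides are shifted simple perverse sheaves by (S2). On a dense open set they are the same local system, because the two $S_m$-covers have the same pullback.

## 4. Three lemmas on flag complexes

**Lemma 3** (block triangular families). *Let $f:T\to E_\nu$ be a family of block upper triangular representations with diagonal blocks $f_1,\dots,f_r$. Suppose that $\operatorname{Ext}^1(f_j(t),f_i(t))=0$ for all $i<j$ and all $t\in T(k)$. Then $f^*K_{\mathbf w}$ is built from the complexes*
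$$f_1^*K_{\mathbf w_1}\otimes\dots\otimes f_r^*K_{\mathbf w_r},\qquad \mathbf w_1+\dots+\mathbf w_r=\mathbf w .$$

*Proof.* By induction we may assume that there are two blocks:
$$V=V'\oplus V'',\qquad f=\begin{pmatrix}f'&\xi\\0&f''\end{pmatrix}.$$
Put
$$C^0=\operatorname{Hom}(V_1'',V_1')\oplus\operatorname{Hom}(V_2'',V_2'),\qquad C^1=\operatorname{Hom}(V_1'',V_2')^2 .$$
For each $t$, the map $\partial:C^0\to C^1$ given by $\partial\phi=f'(t)\phi-\phi f''(t)$ has cokernel $\operatorname{Ext}^1(f''(t),f'(t))$. So it is surjective.

By base change, $f^*K_{\mathbf w}$ is the direct image of $\Lambda$ from the variety of pairs $(t,F)$ with $F$ stable under $f(t)$. A flag $F$ induces flags $F'$ in $V'$ and $F''$ in $V''=V/V'$. Partition the variety of pairs according to their types $(\mathbf w',\mathbf w'')$. By semicontinuity of $\dim(F^l\cap V')$, the pieces can be ordered so that all initial unions are closed.

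Fix $F'$ and $F''$. Let $C^i_{\rm fil}\subset C^i$ consist of the maps sending $F''^{\,l}$ into $F'^{\,l}$ for all $l$. The flags inducing $(F',F'')$ are parametrized by $\phi\in C^0/C^0_{\rm fil}$, through
$$F^l=\{(u'+\phi u'',\,u''):u'\in F'^{\,l},\ u''\in F''^{\,l}\}.$$
Such a flag is $f(t)$-stable if and only if $F'$ is $f'(t)$-stable, $F''$ is $f''(t)$-stable, and
$$\partial\phi+\xi(t)\in C^1_{\rm fil}.$$

Let $B$ be the variety of triples $(t,F',F'')$ with $F'$ and $F''$ stable, of types $\mathbf w'$ and $\mathbf w''$. Over $B$, the map $\partial$ induces a surjection of vector bundles $C^0/C^0_{\rm fil}\to C^1/C^1_{\rm fil}$. The rank $n$ of its kernel depends only on the types.

The piece indexed by $(\mathbf w',\mathbf w'')$ is a torsor over $B$ under this kernel. By the Künneth formula, its compactly supported direct image on $T$ is $f'^*K_{\mathbf w'}\otimes f''^*K_{\mathbf w''}\langle n\rangle$. The open–closed triangles finish the proof. ∎

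**Lemma 4** (open orbits). *If $O\subset E_\nu$ is an open orbit, then $K_{\mathbf w}|_O$ is built from $\Lambda_O$.*

*Proof.* Let $A$ be a constituent of $K_{\mathbf w}$ with $A|_O\ne0$. By (S3), over $k$ the only simple equivariant perverse sheaf whose support meets $O$ is the shifted constant sheaf on $E_\nu$. By (S1) and (S5), $A\cong\Lambda_{E_\nu}\otimes c$, where $c$ is a shifted rank one sheaf on $\operatorname{Spec}\mathbb F_q$.

Push forward to $\operatorname{Spec}\mathbb F_q$. By Lemma 1, $c=R\Gamma(E_\nu,A)$ is a constituent of
$$R\Gamma(E_\nu,K_{\mathbf w})=R\Gamma(\widetilde{\mathcal F}_{\mathbf w},\Lambda)=R\Gamma(\mathcal F_{\mathbf w},\Lambda).$$
The projective variety $\mathcal F_{\mathbf w}$ is paved by Schubert cells, so $c\cong\Lambda\langle n\rangle$ for some $n$. ∎

**Lemma 5** (the regular locus). *For $\nu=m\delta$, the complex $K_{\mathbf w}|_{R_m}$ is built from the $\bar J_\chi$, $\chi\in\operatorname{Irr}S_m$.*

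*Proof. Step 1: the simple summands over $k$.* Identify $V_1=V_2=k^m$. Give $\mathfrak g=\mathfrak{gl}_m$ the trace form, and define $\iota:\mathfrak g\to E_{m\delta}$ by $\iota(y)=(1,y)$. Then $\iota^*K_{\mathbf w}=\mathrm{pr}_{\mathfrak g!}\Lambda_H$, where
$$Z=\{F\in\mathcal F_{\mathbf w}:F_1^l\subset F_2^l\ \ \forall l\},\qquad H=\{(F,y)\in Z\times\mathfrak g: yF_1^l\subset F_2^l\ \ \forall l\}.$$
Here $H$ is a vector bundle over $Z$, being the restriction of a homogeneous bundle on $\mathcal F_{\mathbf w}$.

The fibre $H_F$ contains the parabolic subalgebra preserving the flag $F_1^\bullet$. So $H_F^\perp$ lies in the nilradical of that subalgebra. By (S4), the Fourier transform of $\iota^*K_{\mathbf w}$ is a $GL_m$-equivariant complex supported on the nilpotent cone.

The nilpotent cone has $N$ orbits, where $N$ is the number of partitions of $m$. By (S3) it carries exactly $N$ simple equivariant perverse sheaves. Hence, up to shift, at most $N$ simple perverse sheaves occur in all the complexes $\iota^*K_{\mathbf w}$ together.

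The same bound holds for the complexes $K_{\mathbf w}|_{W_0}$, by (S2). Indeed, $(g,y)\mapsto(g,gy)$ identifies $GL_m\times\mathfrak g$ with $W_0$, and identifies $K_{\mathbf w}|_{W_0}$ with the pullback of $\iota^*K_{\mathbf w}$.

By (2), the $N$ distinct sheaves $J_\chi|_{W_0}$ do occur. So there are no others: every simple summand of $K_{\mathbf w}$ whose support meets $W_0$ is a shift of some $J_\chi$. In particular, it has full support.

The automorphism $(x_1,x_2)\mapsto(x_1+tx_2,x_2)$ preserves $K_{\mathbf w}$ and carries $W_t$ to $W_0$. So a simple summand whose support meets $W_t$ also has full support, and therefore meets $W_0$. By (K3), every simple summand whose support meets $R_m$ is a shift of some $J_\chi$.

*Step 2: degrees and Frobenius.* Let $A$ be a constituent of $K_{\mathbf w}$ with $A|_{R_m}\neq0$. By Step 1 and (S5), $A\cong J_\chi\otimes c$, where $c$ is a shifted rank one sheaf on $\operatorname{Spec}\mathbb F_q$.

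Let $T\subset\mathbb A^m$ be the variety of tuples with distinct entries, and put
$$f(t)=(1,\operatorname{diag}(t_1,\dots,t_m)).$$
The summands of $f(t)$ are ordered, so the $S_m$-cover becomes trivial over $T$. Thus $f^*A\cong(\Lambda_T\otimes c)^{\oplus\dim\chi}$.

There are no extensions between the representations $(1,t_i)$ and $(1,t_j)$ for $i\ne j$, so Lemma 3 applies. In dimension $\delta$ there is only one flag of each type, and its stability under $(1,t_i)$ does not depend on $t_i$. So each factor $f_i^*K_{\mathbf w_i}$ is $\Lambda_T$ or $0$, and $f^*K_{\mathbf w}$ is built from $\Lambda_T$.

By Lemma 1, $\Lambda_T\otimes c\cong\Lambda_T\langle n\rangle$ for some $n$. Since $T$ is geometrically connected, $c\cong\Lambda\langle n\rangle$. ∎

## 5. Proof of the theorem

**Proposition 6.** *For every stratum $X_\beta$, the complexes $j_\beta^*K_{\mathbf w}$ and $j_\beta^*J_{\alpha,\chi}$ are built from the $\bar J_{\beta,\psi}$. In particular, they are pure of weight $0$.*

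*Proof.* Take $Y$, $\mathrm{act}$ and $\mathrm{reg}$ for the stratum $X_\beta$. By (K1), Lemma 3 applies to the inclusion $Y\hookrightarrow E_\nu$. Apply Lemma 4 to the preprojective and preinjective blocks, and Lemma 5 to the regular block. This shows that $K_{\mathbf w}|_Y$ is built from the pullbacks of the $\bar J_\psi$.

By equivariance, $\mathrm{act}^*j_\beta^*K_{\mathbf w}$ is the pullback of $K_{\mathbf w}|_Y$ to $G\times Y$. By (3), it is therefore built from the complexes
$$\mathrm{reg}^*\bar J_\psi\cong\mathrm{act}^*\bar J_{\beta,\psi}.$$
By (S2), every constituent of $j_\beta^*K_{\mathbf w}$ has the form $\bar J_{\beta,\psi}\langle n\rangle$.

By (2) and Lemma 1, the same holds for $j_\beta^*J_{\alpha,\chi}$. Purity follows because each $\bar J_{\beta,\psi}\langle n\rangle$ is pure of weight $0$. ∎

*Proof of (a).* Apply $[d_\alpha](d_\alpha/2)$ to Proposition 6. The constituents of $j_\beta^*IC_{\alpha,\chi}$ have the form
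$$j_\beta^*IC_{\beta,\psi}[-i](-i/2),\qquad i=2n+d_\beta-d_\alpha .\tag{4}$$
By purity and (S1), $j_\beta^*IC_{\alpha,\chi}$ is geometrically their direct sum. On $X_\beta^\circ$, the complex (4) is geometrically $L_\psi$, placed in degree $i-d_\beta$. So its multiplicity is $p^i_{\alpha\chi,\beta\psi}$.

*Proof of (b).* Lemma 2 and the open–closed triangles give
$$[IC_{\alpha,\chi}]=\sum_{\beta\preceq\alpha}[\,j_{\beta!}j_\beta^*IC_{\alpha,\chi}\,].$$
The extensions in (a) come from perverse truncations and composition series, so they are equivariant by (S3). Substitute (a), and use that $[-i](-i/2)$ acts on $\mathcal K$ by $(-\sqrt q)^i$.

*Proof of (c).* The case $\beta=\alpha$ is immediate from the definition. Let $\beta\ne\alpha$, and suppose that $p^i_{\alpha\chi,\beta\psi}\ne0$. Then $X_\beta^\circ\subset\overline{X_\alpha}\setminus X_\alpha$, so $\beta\prec\alpha$ and $d_\beta<d_\alpha$. The support condition for an intermediate extension gives $i<0$. Hence $i+d_\beta-d_\alpha$ is negative, and by (4) it is even. ∎

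## 6. Two corollaries

The proof of the theorem is complete. We now recover the pointwise purity and basis statements of [WX1].

**Corollary 7** (pointwise purity). *At any $x\in E_\nu(\mathbb F_{q^r})$, the stalks of $K_{\mathbf w}$ and $J_{\alpha,\chi}$ vanish in odd degrees. In degree $2n$, their Frobenius eigenvalues are $q^{rn}$ times roots of unity.*

*Proof.* Let $x\in X_\beta$. By Proposition 6 it suffices to treat $J_{\beta,\psi}$. By (2) and Lemma 1 it then suffices to treat $K_{\tilde{\mathbf e}}$, with $\tilde{\mathbf e}$ attached to $\beta$.

After a substitution $x_1\mapsto x_1+tx_2$ and a change of basis over $k$, the regular part of $x$ is $(1,y)$. So $\pi_{\tilde{\mathbf e}}^{-1}(x)$ is the variety of complete $y$-stable flags in $k^m$. Splitting into generalized eigenspaces writes it as a disjoint union of products of Springer fibres of type A. These are paved by affine spaces [Sp], and the paving is defined over some finite field. ∎

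The trace function of $K_{\mathbf w}$ counts stable flags. Up to a unit in $\mathbb Z[q^{\pm1/2}]$, it is a monomial in the divided powers of the two generators of the composition algebra. Let $\mathcal C_\nu$ be the $\mathbb Z[q^{\pm1/2}]$-span of these functions, that is, the degree $\nu$ part of the integral composition algebra.

**Corollary 8** (Lusztig's classification, and the two bases). *Every constituent of $K_{\mathbf w}$ has the form $J_{\beta,\psi}\langle n\rangle$. The trace functions of the $IC_{\alpha,\chi}$ form a basis of $\mathcal C_\nu$, and so do those of the $j_{\alpha!}j_\alpha^*IC_{\alpha,\chi}$.*

*Proof. Constituents.* Let $A$ be a constituent of $K_{\mathbf w}$, and let $X_\beta$ contain the generic point of its support. Then $X_\beta$ meets the support in a dense open set, so $j_\beta^*A$ is a shifted simple perverse sheaf with intermediate extension $A$. By Lemma 1 and Proposition 6, $j_\beta^*A\cong\bar J_{\beta,\psi}\langle n\rangle$. Hence $A\cong J_{\beta,\psi}\langle n\rangle$.

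*Spanning.* The complex $K_{\mathbf e_\lambda}$ is supported on $\overline{X_\alpha}$. On $X_\alpha^\circ$ it is the local system of the permutation representation on $S_m/S_\lambda$. By Young's rule,
$$[K_{\mathbf e_\lambda}]\in\sum_\chi\kappa_{\chi\lambda}[J_{\alpha,\chi}]+\sum_{\beta\prec\alpha,\ \psi}\mathbb Z[q^{\pm1}]\,[J_{\beta,\psi}],$$
where $(\kappa_{\chi\lambda})$ is the Kostka matrix, which is unitriangular. By induction on $\alpha$, the trace functions of the $IC_{\alpha,\chi}$ lie in $\mathcal C_\nu$. By the first assertion they span it. By parts (b) and (c) of the theorem, the second family has the same span.

*Independence.* It suffices to treat the second family, one stratum $X_\alpha$ at a time. By Proposition 6, the $N=|\operatorname{Irr}S_m|$ trace functions of the $j_\alpha^*K_{\mathbf e_\lambda}$ lie in the span of the $N$ trace functions of the $\bar J_{\alpha,\chi}$. So it is enough to show that the former are independent.

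Evaluate them at the representation (1) with $M_{\rm reg}=(1,y)$, for $y\in\mathfrak{gl}_m(\mathbb F_q)$. We obtain the functions $\sum_F\mathbf 1_{\mathfrak p_F}$, where $F$ runs over flags of type $\lambda$ in $\mathbb F_q^m$ and $\mathfrak p_F$ is the parabolic subalgebra of $F$. Their finite Fourier transforms are nonzero multiples of $\sum_F\mathbf 1_{\mathfrak n_F}$, where $\mathfrak n_F$ is the nilradical.

For a partition $\rho$ of $m$, take a nilpotent $y$ with $\dim\ker y^l=\rho_1+\dots+\rho_l$ for all $l$. The condition $y\in\mathfrak n_F$ forces $F^l\subset\ker y^l$. So $\sum_F\mathbf 1_{\mathfrak n_F}(y)$ is $0$ unless $\rho$ dominates $\lambda$, and it is $1$ if $\rho=\lambda$. This triangularity proves independence. ∎

Finally, each $IC_{\alpha,\chi}$ is Verdier self-dual, because representations of $S_m$ are self-dual. This is the bar invariance of the canonical basis.
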